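# Criteria for the linearization of coupled second order equations by generalized Sundman transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for $n\ge2$ coupled second order ordinary differential equations to be reducible to free particle equations by a generalized Sundman transformation. No first integral has to be known. With one new independent variable the conditions are in closed form, and the transformation is essentially unique unless a point transformation already suffices. With one new independent variable per equation we obtain an eigenvector test for the generic case and a finite algebraic test for all cases. For two equations the problem reduces to linear algebra and the intersection of conics. The number of linearizing variables is then $0,1,2,3$ or infinite, and we characterize the infinite case. We also show that Sundman linearizability does not imply solvability by quadratures.

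**Keywords:** coupled second order equations, linearization, Sundman transformations, first integrals

## 1. Introduction

Chandrasekar, Senthilvelan & Lakshmanan (2009), hereafter CSL, studied transformations that take two coupled second order nonlinear ordinary differential equations (SNODEs) to free particle equations. They distinguished nine types and proved that such a transformation can be deduced from two first integrals. Their theorem assumes that the transformation exists and that suitable integrals are at hand. It does not decide whether a given system is linearizable, or in how many ways. We answer these questions for their two generalized Sundman types.

For point transformations to the free particle, criteria were given by Fels (1995), Merker (2006) and Mahomed & Qadir (2007). Other linear targets are still being studied (Raddad *et al.* 2026). For Sundman transformations of a single equation we refer to Duarte *et al.* (1994), Nakpim & Meleshko (2010) and Muriel & Romero (2010). The last paper relates the problem to first integrals linear in the velocity. Cariñena *et al.* (2023) gave a geometric formulation of the transformation for systems. The closest earlier work is that of Moyo & Meleshko (2011), who applied it to two equations with one new time. We have not compared their conditions with the case $n=2$ of our Theorem 1, and claim no priority for that special case. We know of no earlier criterion for arbitrary $n$, or for several new times.

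Three of our tools are borrowed. The prolongation of the Killing equation is classical (Eisenhart 1927), and Contatto & Dunajski (2016) used it to count the linear integrals of connections on surfaces. The homogeneous variables in Theorem 1 are those of Appell's projective dynamics (Albouy 2015). The link between Veronese webs and the dispersionless Hirota equation is due to Zakharevich (2000); see also Dunajski & Kryński (2014).

The paper is arranged as follows. In §2a we express the problem through a curvature tensor. In §2b we treat a common new time (Theorem 1), separate new times (Theorem 2) and, in full detail, two equations (Theorem 3). In §3 we apply the criteria to examples, including three from CSL. Our conclusions are in §4.

## 2. Linearizing transformations

### (a) Method of deriving linearizing transformations

Consider
$$\ddot x^i=\phi^i(t,x,\dot x),\qquad i=1,\dots,n,\quad n\ge2. \tag{2.1}$$
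Put $x^0=t$. The indices $a,\dots,e$ run from $0$ to $n$, and $i,\dots,m$ from $1$ to $n$. All data are real analytic and all statements are local. A point $(t,x)$ is *generic* if it lies outside a closed nowhere dense set depending on the system.

A generalized Sundman transformation is
$$w_i=w_i(t,x),\qquad dz_i=G_i(t,x)\,dt,\qquad G_i\neq0,\quad \det(\partial w/\partial x)\ne0 .\tag{2.2}$$
It *linearizes* (2.1) if $d^2w_i/dz_i^2=0$ on every solution. It is of **type I** if all the $G_i$ are equal, and of **type II** if this is not required. We allow $G_i=G_i(t)$. After changing signs we may write $G_i=u_i^{-2}$.

Put $\theta^i=dw_i/G_i$. Then (2.2) linearizes exactly when each $\theta^i_a\dot x^a$ is a first integral, that is, when $\theta^i_j\phi^j=-\partial_b\theta^i_a\,\dot x^a\dot x^b$. Hence a linearizable system must have the form
$$\ddot x^i+\Gamma^i_{ab}(t,x)\,\dot x^a\dot x^b=0,\qquad \Gamma^i_{ab}=\Gamma^i_{ba},\tag{2.3}$$
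which we assume from now on. With $\Gamma^0_{ab}=0$, these coefficients define a torsion-free connection $\nabla$ with $\nabla dt=0$. Its curvature $R(\partial_a,\partial_b)\partial_c=R^d{}_{cab}\partial_d$ is
$$R^d{}_{cab}=\partial_a\Gamma^d_{bc}-\partial_b\Gamma^d_{ac}+\Gamma^d_{ae}\Gamma^e_{bc}-\Gamma^d_{be}\Gamma^e_{ac},\qquad R^0{}_{cab}=0 .$$
Vectors annihilated by $dt$ are called *vertical*.

The function $\theta_a\dot x^a$ is a first integral if and only if $\theta$ is a *Killing form*, meaning $\nabla_{(a}\theta_{b)}=0$. We call $\theta$ *integrable* if $\theta\wedge d\theta=0$. A **Sundman form** is an integrable Killing form that is not a constant multiple of $dt$. Such forms are counted up to constant factors.

By the Frobenius theorem, a non-vanishing integrable form equals $dw/G$, with $w$ unique up to $w\mapsto\psi(w)$. Therefore (2.3) is linearizable of type II if and only if it has Sundman forms with
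$$dt\wedge\theta^1\wedge\dots\wedge\theta^n\neq0. \tag{2.4}$$

A given non-vanishing one-form $\xi$ is easily tested. A non-zero multiple of $\xi$ is an integrable Killing form if and only if
$$\xi\wedge d\xi=0,\qquad \nabla_{(a}\xi_{b)}=\gamma_{(a}\xi_{b)},\qquad d\gamma=0 \tag{2.5}$$
for some $\gamma$. The second equation determines $\gamma$ algebraically, and the multiple is $e^{-\int\gamma}\xi$. The real task is to find the candidates $\xi$.

Write $\xi R_Z$ for the two-form $(X,Y)\mapsto\xi(R(X,Y)Z)$, and set
$$Q_Z(\xi)=\xi\wedge\xi R_Z .$$
The components of $Q_Z$ are quadratic forms in $\xi$, computed directly from (2.3).

**Lemma 1.** *(a) If $\theta$ is a Killing form and $F=\frac12d\theta$, then*
$$\nabla_Z\theta=F(Z,\cdot),\qquad \nabla_ZF=\theta R_Z. \tag{2.6}$$
*(b) Let $P=-u^{-1}\nabla du$. The form $\theta=u^2dw$ is Killing if and only if $\sigma=uw$ satisfies $\nabla d\sigma=-\sigma P$. In that case*
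$$\theta R_Z=\theta\wedge P(Z,\cdot).\tag{2.7}$$
*In particular, every integrable Killing form satisfies $Q_Z(\theta)=0$ for all $Z$.*

*Proof.* (a) The first equation is the Killing equation. The Ricci identity gives
$$(\nabla_XF)(Y,Z)-(\nabla_YF)(X,Z)=-\theta(R(X,Y)Z).$$
Since $dF=0$, the left side equals $-(\nabla_ZF)(X,Y)$.

(b) We have $\theta=u\,d\sigma-\sigma\,du$, so the symmetric part of $\nabla\theta$ is $u\nabla d\sigma-\sigma\nabla du$. When this vanishes, differentiating $F=du\wedge d\sigma$ gives $\nabla_ZF=\theta\wedge P(Z,\cdot)$. Now use (a). $\square$

We also need a version of the classical prolongation argument that bounds the number of steps. Consider
$$\partial_aU=M_a(t,x,U),\qquad U\in\mathbb R^{r},$$
together with finitely many constraints, all polynomial in $U$. Put $\mathcal D_a=\partial_a+M_a\cdot\partial_U$ and work with polynomials in $U$ over the field of meromorphic functions of $(t,x)$. Let $J_0$ be the radical of the ideal generated by the constraints and the components of $[\mathcal D_a,\mathcal D_b]U$. Let $J_{s+1}$ be the radical of $J_s+\sum_a\mathcal D_aJ_s$.

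**Lemma 2.** *Suppose the zero set of $J_0$ has dimension at most $d$. At a generic point, the initial values of solutions satisfying the constraints are exactly the real common zeros of the generators of $J_{d+1}$.*

*Proof.* Call an ideal stable if every $\mathcal D_a$ preserves it. A stable prime containing $J_s$ contains $J_{s+1}$.

Conversely, suppose a minimal prime $\mathfrak p$ of $J_s$ contains $J_{s+1}$. Choose $g\notin\mathfrak p$ lying in all the other minimal primes. For $f\in\mathfrak p$ we have $fg\in J_s$, so $g\mathcal D_af+f\mathcal D_ag\in\mathfrak p$. Hence $\mathcal D_af\in\mathfrak p$, and $\mathfrak p$ is stable.

It follows that every unstable minimal prime of $J_{s+1}$ strictly contains an unstable minimal prime of $J_s$. The dimension drops at each step, so $J_{d+1}$ is stable.

The polynomials vanishing on a given solution form a stable prime containing $J_0$, and hence containing $J_{d+1}$. For the converse, express the constraints, the commutators and the $\mathcal D_a$-derivatives of the generators of $J_{d+1}$ through these generators. Take a point where no denominator vanishes, and integrate along rays from a real common zero. The generators obey a homogeneous linear system along each ray, so they remain zero. Thus the constraints and the integrability conditions hold along the resulting function $U$. The usual proof of the Frobenius theorem shows that $U$ is a solution. $\square$

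Radicals can be computed over the field generated by the coefficients, so each step uses one further derivative of them. For linear homogeneous systems each step is a rank computation.

### (b) The nature of transformations

#### (i) Class-A linearizing transformations ($z_1=\dots=z_n$)

Define the $n\times(n+1)$ matrix $p=(P_{kc})$ by
$$P_{kc}=\frac1{n-1}R^j{}_{cjk}. \tag{2.8}$$
Let $|p|^2$ be the sum of the squares of its entries. Where $p\ne0$, the matrix $|p|^2\mathbb 1-\frac1npp^{T}$ is positive definite, and we put
$$\begin{gathered}
b^i=\sum_{j,c}P_{jc}\Big(R^i{}_{cj0}-\tfrac1n\delta^i_jR^m{}_{cm0}\Big),\qquad v=\Big(|p|^2\mathbb 1-\tfrac1npp^T\Big)^{-1}b,\\
P_{0c}=\tfrac1n\big(R^j{}_{cj0}-P_{jc}v^j\big),\qquad V=\partial_0+v^i\partial_i,\qquad \mu=\tfrac1n\nabla_aV^a .
\end{gathered}\tag{2.9}$$
We also write $\pi X=X-dt(X)V$.

**Theorem 1.** *(i) Near a point where $p\ne0$, system (2.3) is linearizable of type I if and only if $P_{ab}$ is symmetric and*

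- *(A) $R(X,Y)Z=P(Y,Z)\,\pi X-P(X,Z)\,\pi Y$;*
- *(B) $\nabla_XV=\mu\,\pi X$;*
- *(C) if $n=2$, then $\nabla_1P_{2k}=\nabla_2P_{1k}$ for $k=1,2$.*

*The linear system*
$$\nabla d\sigma=-\sigma P,\qquad V\sigma=\mu\sigma \tag{2.10}$$
*then has $n+1$ independent solutions. The linearizations are precisely $w_i=\sigma_i/\sigma_0$, $dz=\pm dt/\sigma_0^2$, where $\sigma_0,\dots,\sigma_n$ is a basis of solutions with $\sigma_0\ne0$. No point transformation takes the system to the free particle.*

*(ii) If $p\equiv0$, the system is linearizable of type I if and only if $R^i{}_{cjk}=0$ and $R^i{}_{cj0}=\kappa\,\delta^i_j\delta^0_c$ for some function $\kappa$. One can then take $z=z(t)$.*

*Proof.* Suppose first that a symmetric $P$ and a field $V$ with $dt(V)=1$ satisfy (A). Consider
$$d\sigma=\eta,\qquad\nabla_X\eta=-\sigma P(X,\cdot). \tag{2.11}$$
By the Ricci identity, its integrability condition is
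$$\sigma\big[(\nabla_XP)(Y,Z)-(\nabla_YP)(X,Z)\big]+\eta(V)\big[dt(X)P(Y,Z)-dt(Y)P(X,Z)\big]=0. \tag{2.12}$$
When $\eta(V)=\mu\sigma$, the left side is $\sigma C(X,Y,Z)$, where
$$C(X,Y,Z)=(\nabla_XP)(Y,Z)-(\nabla_YP)(X,Z)+\mu\big[dt(X)P(Y,Z)-dt(Y)P(X,Z)\big].$$

*Necessity.* Let $w_i$ and $G=u^{-2}$ linearize the system. Define $V$ by $dt(V)=1$ and $dw_i(V)=0$, and put $P=-u^{-1}\nabla du$ and $\mu=Vu/u$. Equation (2.7) for all $i$, together with $R^0{}_{cab}=0$, gives (A). The Killing equation reads
$$\nabla dw_i=-u^{-1}(du\otimes dw_i+dw_i\otimes du).$$
Hence $dw_i(\nabla_XV)=\mu\,dw_i(X)$, which is (B). The functions $u$ and $uw_i$ solve (2.10), so (2.12) gives $C=0$, and in particular (C).

In components, (A) is
$$R^i{}_{cjk}=P_{kc}\delta^i_j-P_{jc}\delta^i_k,\qquad R^i{}_{cj0}=P_{0c}\delta^i_j+P_{jc}v^i .$$
Contraction gives (2.8), and (2.9) when $p\neq0$. Thus $V$, $P$ and $\mu$ are the same for every linearization. If $p\equiv0$, we obtain the conditions in (ii).

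*Sufficiency in (i).* Compute $R(X,Y)V$ from (B) and compare with (A). The result is $\beta(X)\pi Y=\beta(Y)\pi X$, where
$$\beta=d\mu+\mu^2dt+P(V,\cdot).$$
Since $\pi$ has rank $n\ge2$, we get $\beta=0$. Along (2.11), the quantity $E=\eta(V)-\mu\sigma$ satisfies
$$dE=-\sigma\beta-\mu E\,dt=-\mu E\,dt .$$
Hence (2.11) restricts to the bundle $E=0$, which has rank $n+1$.

By (A) and (B), the second Bianchi identity becomes
$$C(X,Y,Z)\,\pi T+C(Y,T,Z)\,\pi X+C(T,X,Z)\,\pi Y=0 .$$
Taking $X=V$, with $Y,T$ independent and vertical, gives $C(V,\cdot,\cdot)=0$. If $n\ge3$, three independent vertical vectors then give $C=0$. If $n=2$, condition (C) gives $C(\partial_1,\partial_2,\partial_k)=0$. The last component $C(\partial_1,\partial_2,V)$ vanishes because the cyclic sum of $C$ is zero.

So (2.10) is completely integrable, and the values of $\sigma$ and $\partial_i\sigma$ at a point are arbitrary. For a basis with $\sigma_0\ne0$, the functions $w_i=\sigma_i/\sigma_0$ therefore have $\det(\partial w/\partial x)\neq0$. The forms $\sigma_0^2dw_i$ are Killing by Lemma 1(b). The necessity argument shows that every linearization arises in this way.

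If a point transformation straightened the solutions, $\nabla$ would be projectively flat. Then $R(Y,X)X$ would lie in the span of $X$ and $Y$. For vertical $Y$, (A) gives
$$R(Y,X)X\equiv P(Y,X)\,dt(X)\,V\pmod{X,Y}.$$
This would force $p=0$.

*Sufficiency in (ii).* Here (A) holds with $P=\kappa\,dt^2$ and any $V$. The second Bianchi identity gives $d\kappa(X)Y=d\kappa(Y)X$ for vertical $X,Y$, so $\kappa=\kappa(t)$. Both brackets in (2.12) now vanish, and (2.11) has $n+2$ independent solutions. Take $\sigma_0(t)\neq0$ with $\ddot\sigma_0=-\kappa\sigma_0$. Take $\sigma_i$ with $\sigma_i=0$ and $d\sigma_i=dx^i$ at the point, and apply Lemma 1(b). $\square$

#### (ii) Class-B linearizing transformations (separate $z_i$)

The map $\xi\otimes\xi\mapsto (Q_Z(\xi))_Z$ extends linearly to symmetric tensors. Its kernel is
$$\mathcal Q=\{q_{ab}=q_{ba}:\ q_{de}R^d{}_{cab}+q_{da}R^d{}_{cbe}+q_{db}R^d{}_{cea}=0\}.$$

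**Theorem 2.** *(i) If $\dim\mathcal Q<n+1$ at a point, (2.3) is not linearizable of type II there.*

*(ii) Suppose $\dim\mathcal Q=n+1$ near a point, and let $q_0,q$ be sections of $\mathcal Q$ with generic values at that point. The system is linearizable of type II if and only if the following hold:*

- *$q_0$ is invertible, and $qq_0^{-1}$ has distinct real eigenvalues;*
- *$dt$ is one of its eigen-covectors;*
- *the other $n$ eigen-covectors pass the test (2.5).*

*These $n$ covectors then give all the Sundman forms. Among linearizable systems, $\dim\mathcal Q=n+1$ holds for an open dense set of 2-jets of $(G_1,\dots,G_n)$.*

*(iii) With no assumption on $\mathcal Q$, apply Lemma 2 to (2.6) with the constraints $\theta\wedge F=0$ and $F\wedge F=0$. At a generic point, the system is linearizable of type II if and only if $J_{2n+2}$ has $n$ real zeros $(\theta^i,F^i)$ satisfying (2.4). This test uses derivatives of the $\Gamma^i_{ab}$ of order at most $2n+4$.*

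*Proof.* Put $\theta^0=dt$. For a linearizable system, Lemma 1 shows that $\mathcal Q$ contains the $n+1$ independent tensors $(\theta^a)^2$. This proves (i).

If $\dim\mathcal Q=n+1$, then $\mathcal Q$ consists of the tensors that are diagonal in the coframe $\theta^a$. Its only elements of rank one are the multiples of the $(\theta^a)^2$, and the $\theta^a$ are the eigen-covectors of $qq_0^{-1}$. Conversely, covectors with the stated properties give Sundman forms satisfying (2.4).

For the last assertion of (ii), let $P^i=-u_i^{-1}\nabla du_i$ and $P^0=0$. By (2.7),
$$Q_Z\Big(\sum_a k_a\theta^a\Big)=\sum_{a<b}k_ak_b\;\theta^a\wedge\theta^b\wedge(P^b-P^a)(Z,\cdot). \tag{2.13}$$
The condition $\dim\mathcal Q=n+1$ is a maximal rank condition, rational in the 2-jets, so one example suffices. Take
$$w_i=x^i,\qquad u_i=1-\tfrac12\lambda_i\sum_a(x^a)^2,$$
with $\lambda_0=0,\lambda_1,\dots,\lambda_n$ distinct. At the origin $P^a=\lambda_a\sum_c(dx^c)^2$. By (2.13), $q\in\mathcal Q$ means that the two-form
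$$\sum_{a<b}q_{ab}(\lambda_b-\lambda_a)\,dx^a\wedge dx^b$$
has zero product with every $dx^c$. Since $n+1\ge3$, the form vanishes and $q$ is diagonal.

For (iii), the solutions of (2.6) satisfying the constraints are exactly the integrable Killing forms; note that $F\wedge F=0$ follows by differentiating $\theta\wedge F=0$. The constraints are the Plücker relations for a two-form in dimension $n+2$, so their zero set has dimension $2n+1$. The ideal $J_0$ involves second derivatives of the $\Gamma^i_{ab}$. Lemma 2 gives the result. $\square$

*Remark.* Lemma 2 also decides, at generic points, linearization with one new time to $w''=Aw'+Bw+c$, where $A,B,c$ are unknown constants. Put $\gamma=dG/G$ and let $\odot$ be the symmetrized product. The system must again have the form (2.3), and the requirement is
$$\nabla dw=\gamma\odot dw+GA\,dw\odot dt+G^2(Bw+c)\,dt^2 .$$
With $S=\nabla\gamma$, the Ricci identity expresses $S(X,Z)\,dw(Y)-S(Y,Z)\,dw(X)$ as a polynomial in $w,dw,G,\gamma,A,B,c$. Multiplying by $(\partial w/\partial x)^{-1}$ and contracting gives every component of $S$, because $n\geq2$. Adjoin the unknown $1/(G\det\partial w/\partial x)$. We then have a closed polynomial system whose solutions are exactly the linearizations.

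#### (iii) Two coupled equations

Let $n=2$, with coordinates $(t,x,y)$, and identify three-forms with functions by means of $dt\wedge dx\wedge dy$. Then
$$Q_Z(\xi)=R^{ed}{}_c\,\xi_e\xi_dZ^c,\qquad R^{ed}{}_c=\tfrac12\epsilon^{eab}R^d{}_{cab}.$$
Thus the $Q_Z$ form a linear system of conics in the projective plane of covectors, and all of them pass through $dt$.

**Theorem 3.** *Let $n=2$. Near a generic point, the four cases in the proof below determine all Sundman forms of (2.3). They decide linearizability of type II by differentiation, linear algebra and the intersection of conics.*

*The number of Sundman forms is $0,1,2,3$ or infinite, and each value occurs. It is infinite if and only if at least one of the following holds.*

*(a) There is a two-dimensional linear space of integrable Killing forms.*

*(b) After a change of the dependent variables, which may involve $t$, the system is*
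$$\frac d{dt}\Big(\frac{f_x}{f_t}\dot x\Big)=0,\qquad \frac d{dt}\Big(\frac{f_y}{f_t}\dot y\Big)=0,\qquad f_tf_xf_y\ne0, \tag{2.14}$$
*where $f$ solves the dispersionless Hirota equation*
$$a_0f_tf_{xy}+a_1f_xf_{yt}+a_2f_yf_{tx}=0 \tag{2.15}$$
*with constants $a_0+a_1+a_2=0$, not all zero.*

*Proof.* The alternatives below are semialgebraic conditions on finitely many analytic functions. Near a generic point one alternative therefore holds throughout, and the lines and points that occur vary analytically. We count integrable Killing forms, remembering that $dt$ is one of them. Each candidate direction yields at most one, by (2.5). We use the first Bianchi identity in the form $R^{cd}{}_c=0$.

*Case 1: all $Q_Z$ vanish.* Then $R^{ed}{}_c$ is skew in $e,d$. Since $R^{e0}{}_c=0$, only $R^{12}{}_c=-R^{21}{}_c$ can be non-zero. The Bianchi identity removes $c=1,2$. What remains is the condition of Theorem 1(ii), so the system is linearizable and (a) holds. The integrable Killing forms are $\sigma\,d\tilde\sigma-\tilde\sigma\,d\sigma$, with $\sigma,\tilde\sigma$ solving (2.11), because these realize all initial data with $\theta\wedge F=0$.

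*Case 2: the $Q_Z$ have no common factor.* By Bézout's theorem they have at most four common zeros. Apply (2.5) to each real one.

*Case 3: $Q_Z=\omega(Z)h$, with $\omega\neq0$ and $h$ a non-degenerate conic.* For a Killing form, define the vector $N$ by $F(X,Y)=\det(N,X,Y)$. Put $\xi=\det(\cdot,X,Y)$ and $\tau^e=R^{ec}{}_c$, so that $\operatorname{tr}R(X,Y)=\xi(\tau)$. Then
$$F(R(X,Y)X,Y)+F(X,R(X,Y)Y)=\xi(\tau)\xi(N)-Q_N(\xi).$$
Differentiate the second equation of (2.6), and evaluate the Ricci identity for $F$ on $X,Y,X,Y$. This gives
$$Q_N(\xi)-\xi(\tau)\xi(N)=\tfrac12\,\theta\big((\nabla_XR)(X,Y)Y-(\nabla_YR)(X,Y)X\big). \tag{2.16}$$

The left side determines $N$. Indeed, the Bianchi identity gives $\tau^e=2R^{(ec)}{}_c=2h^{ec}\omega_c\ne0$. Suppose $\omega(N)h(\xi)=\xi(\tau)\xi(N)$ for all $\xi$. Since $h$ has rank three, $\omega(N)=0$, and then $N=0$.

Using a left inverse in (2.16), we obtain a linear map $\Lambda$ such that $F=\Lambda\theta$ for every Killing form. The Killing forms are therefore exactly the parallel forms of the connection
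$$\widetilde\nabla_Z\theta=\nabla_Z\theta-(\Lambda\theta)(Z,\cdot).$$
The integrable ones lie on the conics
$$h(\theta)=0,\qquad(\widetilde\nabla_ah)(\theta)=0,\qquad\theta\wedge\Lambda\theta=0. \tag{2.17}$$
There are three possibilities.

- If these conics are not all multiples of $h$, there are at most four candidates, and we apply (2.5).
- If they are, but $\widetilde\nabla$ is not flat, the parallel forms span at most two dimensions. They are determined by the linear case of Lemma 2, and at most two of them lie on $h$.
- If they are and $\widetilde\nabla$ is flat, every parallel form starting on $h$ stays on $h$ and is integrable. The conic contains the real point $dt$, so there are infinitely many such forms. Any two Sundman forms satisfy (2.4), since no three points of $h$ are collinear.

The last possibility gives (b). Choose $\theta^1,\theta^2$ on $h$, and scale them so that $dt+\theta^1+\theta^2$ is a fourth point of $h$. Take $x,y$ with $\theta^1\parallel dx$ and $\theta^2\parallel dy$, and take $f$ with $dt+\theta^1+\theta^2\parallel df$. Then $\theta^1=f_x\,dx/f_t$ and $\theta^2=f_y\,dy/f_t$, which is (2.14).

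The form $k_0dt+k_1\theta^1+k_2\theta^2$ is integrable exactly when (2.15) holds with
$$(a_0,a_1,a_2)=\big(k_0(k_2-k_1),\ k_1(k_0-k_2),\ k_2(k_1-k_0)\big). \tag{2.18}$$
This vector vanishes only at the four points already chosen, so a fifth point of $h$ gives (b). Conversely, given (2.15), the points $k$ for which (2.18) is proportional to the given constants form a conic through those four real points. Hence (b) implies that there are infinitely many forms.

*Case 4: all remaining systems.* The $Q_Z$ have a common linear factor, or are multiples of one degenerate conic. Their real common zeros lie on at most two lines, or on a line and one further point. Apply (2.5) to the isolated point, if there is one.

Consider a line $\xi(V)=0$, where $V$ now denotes a non-vanishing vector field defining it. For a Killing form with $\theta(V)=0$, differentiation gives $F(V,X)=\theta(\nabla_XV)$. Contracting $\theta\wedge F$ with $V$ shows that $\theta$ is integrable if and only if
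$$\theta\wedge(\theta\circ\nabla V)=0. \tag{2.19}$$
If (2.19) is not an identity on the line, it leaves at most two candidates for (2.5). If it is an identity, then all Killing forms with $\theta(V)=0$ are integrable, and they form a linear space. Their data $(\theta,F)$ lie in the three-dimensional space
$$\theta(V)=0,\qquad F(V,\cdot)=\theta\circ\nabla V,$$
and are determined by the linear case of Lemma 2. Either (a) holds, or this line contributes at most one form.

Thus, unless (a) or (b) holds, every case gives at most four integrable Killing forms, one of which is $dt$. Clearly (a) gives infinitely many. Theorem 2(ii) provides systems with exactly two Sundman forms. Examples 3 and 4 below give the values $0$, $1$ and $3$. $\square$

## 3. Applications

### (a) Class-A linearizing transformations

**Example 1: the free Mathews–Lakshmanan system.** Let $\lambda\ne0$, $r^2=x^2+y^2$, $s=1+\lambda r^2>0$ and $(x^1,x^2)=(x,y)$. The oscillator in Examples 2 and 8 of CSL has the form (2.3) with
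$$\Gamma^i_{jk}=x^iP_{jk},\qquad\Gamma^i_{0j}=0,\qquad\Gamma^i_{00}=\frac{\alpha^2x^i}{s},\qquad P_{jk}=-\lambda\Big(\delta_{jk}-\frac{\lambda x^jx^k}s\Big).$$
One checks that $\nabla_jP_{kl}=\nabla_kP_{jl}$. The non-zero curvature components are
$$R^i{}_{ljk}=P_{kl}\delta^i_j-P_{jl}\delta^i_k,\qquad R^i{}_{0j0}=\frac{\alpha^2}s\Big(\delta^i_j-\frac{3\lambda x^ix^j}s\Big). \tag{3.1}$$
Formula (2.9) gives $V=\partial_t$, so (B) requires $\alpha=0$. In that case all the conditions hold, and (2.10) has the basis $\sqrt s,\,x,\,y$. We recover the transformation of CSL,
$$w_1=x/\sqrt s,\qquad w_2=y/\sqrt s,\qquad dz=dt/s,$$
without using first integrals. Theorem 1 adds that it is unique up to a change of basis, and that no point transformation can replace it.

**Example 2: a system that needs no nonlocal time.** With $\zeta=x+iy$, the system used to illustrate type II in Example 6 of CSL is
$$\ddot\zeta-2\dot\zeta^2/\zeta+2\zeta/t^2=0 .$$
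The function $\chi=1/\zeta$ satisfies $\ddot\chi=2\chi/t^2$. Hence the point transformation $w_1+iw_2=t/\zeta$, $z=t^3/3$ linearizes the system, which falls under Theorem 1(ii). Example 4 gives a system that does need two times.

### (b) Class-B linearizing transformations

**Example 3: one Sundman form, or none.** Take $\alpha\ne0$ and $r\neq0$ in Example 1. By (3.1), the equations $Q_{\partial_1}=Q_{\partial_2}=0$ force $\xi_0=0$, unless $\xi\parallel dt$. The equation $Q_{\partial_0}=0$ says that $(\xi_1,\xi_2)$ is an eigen-covector of $R^i{}_{0j0}$. The candidates are therefore $x\,dy-y\,dx$ and $dr$.

The first is a Sundman form, and its integral is the angular momentum. The second fails (2.5), because at $\dot r=0$ we have
$$r\ddot r=s(\dot x^2+\dot y^2)-\alpha^2r^2/s\not\equiv0 .$$
So there is exactly one Sundman form. The velocity-dependent time in Example 8 of CSL cannot be replaced by a second Sundman time.

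For $\ddot x=y$, $\ddot y=-x$, the conic $Q_{\partial_0}$ is a non-zero multiple of $\xi_1^2+\xi_2^2$. This system has no Sundman form.

**Example 4: exactly three Sundman forms.** Put $f=t+x+y+txy$ in (2.14):
$$\ddot x=\dot x\,\frac d{dt}\log\frac{1+xy}{1+ty},\qquad\ddot y=\dot y\,\frac d{dt}\log\frac{1+xy}{1+tx}. \tag{3.2}$$
Three Sundman forms are
$$\theta^1=\frac{1+ty}{1+xy}\,dx,\qquad\theta^2=\frac{1+tx}{1+xy}\,dy,\qquad dt+\theta^1+\theta^2=\frac{df}{1+xy}.$$
At the origin, $P^1$ and $P^2$ are $-\frac12$ times the Hessians of $ty-xy$ and $tx-xy$. By (2.13), the conics $Q_{\partial_t},Q_{\partial_x},Q_{\partial_y}$ there are one half of the entries of (2.18). They have no common factor, and this remains true nearby. Hence there are no further Sundman forms, and the bound in Theorem 3 is attained.

Any two of $x,y,f$ give a linearization of type II. The system is not linearizable of type I, since that would give infinitely many Sundman forms. Nor is it point equivalent to the free particle. For a projectively flat connection, $Q_Z(\xi)=\xi(Z)\,\xi\wedge\rho$ for some two-form $\rho$, and such conics have a common factor.

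**Example 5: linearizable, but not solvable by quadratures.** In the examples of CSL, the relation between the old and new times could be integrated. This is not possible in general.

In the coordinates $(t,w)$, a linearizable system reduces to
$$\dot w_i=I_iG_i(t,w),\qquad I_i\ \text{constant}. \tag{3.3}$$
For type I we have $w=w^0+Iz$, and only the scalar equation $\dot z=G(t,w^0+Iz)$ remains. For type II there is no such reduction in general. Indeed, any non-vanishing functions $G_i$ define a linearizable system $\frac d{dt}(\dot w_i/G_i)=0$. So every first order system with non-vanishing right sides occurs in (3.3).

For instance,
$$\ddot x=\frac{\dot x\dot y}y,\qquad\ddot y=\frac{(12x\dot x+1)\,\dot y}{6x^2+t} \tag{3.4}$$
is linearized by $w_1=x$, $w_2=y$, $dz_1=y\,dt$, $dz_2=(6x^2+t)\,dt$. Equations (3.3) give $\ddot x=I_1I_2(6x^2+t)$. For $I_1I_2\ne0$, put $x=aX$ and $t=a^2T$, with $a^5I_1I_2=1$. We obtain the first Painlevé equation
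$$X''=6X^2+T .$$
No solution of this equation can be built from rational functions by algebraic operations, quadratures and the solution of linear differential equations (Nishioka 1988; Umemura 1990). The same therefore holds for the general solution of (3.4).

## 4. Conclusion

We have replaced the construction of generalized Sundman transformations from known first integrals by necessary and sufficient conditions on the equations themselves. For type I the conditions are in closed form for every $n\ge2$ and give all linearizations. For type II they are explicit for two equations and for generic linearizable systems of any size. A pair of equations has at most three Sundman forms, unless it has a linear pencil of them or comes from a solution of the Hirota equation. Example 5 shows that a linearization need not yield the solution by quadratures.

Some limits should be stated. The degenerate type II cases with $n\ge3$, and linear targets other than the free particle, are decided here by a finite algebraic test and not by closed formulae. The criteria apply away from a nowhere dense set of singular points. We have not treated the types of CSL in which a new time depends on the velocities, nor their point transformations with separate times.
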